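# Exact bounds on the spin-phonon coupling constants in CuGeO₃

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the couplings of the four Peierls-active phonons of CuGeO₃ from the measured distortion without using the random phase approximation or mean-field theory. For harmonic quantum phonons coupled linearly to the chains, force balance fixes all four constants up to one number, the dimer order parameter $m$. We prove that $|m|\le 5/12$ in every state of a spin-1/2 chain. The exchange alternation is therefore at least $24/5$ times the elastic energy per spin, for any phonon frequency, dispersion and frustration. For CuGeO₃ this gives $\delta_JJ\ge24$ K, twice the largest earlier lower bound, and $g_2\ge83$ K for the dominant mode. The standard values, 17 K and 58 K, are excluded; we trace this to a miscounted number of Cu ions. A second inequality bounds the couplings from above in terms of a fluctuation energy. In the mean-field limit it fixes them to $\pm10\%$ for $J=160$ K and $J_2/J=0.35$.

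## I. Introduction

The spin-Peierls transition of CuGeO₃ [1] involves four phonons whose energies are comparable to or larger than the magnetic exchange [2]. Their couplings to the spins were determined by Werner, Gros, and Braden (WGB) [3]. WGB took the ratios of the couplings from the static distortion, using a mean-field argument. They took the overall scale from the transition temperature in the random phase approximation (RPA) [4]. That step needs a spin susceptibility $\chi_0$, for which values from 0.26 to 1 had been proposed.

The scale has remained unsettled. A superexchange calculation by Feldkemper and Weber [5] gives about half the WGB value for the dominant mode. Fits to the magnetic spectrum give exchange alternations $\delta_J$ of 0.01 to 0.03 for single chains [6] and 0.08 for coupled chains [7], against 0.11 in Ref. [3]. Recent neutron data again point to a weak alternation [8]. Phonon dynamics strongly changes both the gap and the transition temperature [9,10,11], so neither measures the coupling directly. Density-functional phonon calculations [12] and proposals for coherent phonon driving [13] have renewed interest in these numbers.

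Here we ask what follows from the data when no approximation is made in treating the model. The Hamiltonian is that of Ref. [3], written in real normal coordinates:

$$H=H_s+\sum_k\left(\tfrac12P_k^2+\tfrac12\Omega_k^2Q_k^2+Q_kF_k\right),\tag{1}$$

$$H_s=J\sum_{\bf l}{\bf S}_{\bf l}\cdot{\bf S}_{{\bf l}+\hat z}+J_2\sum_{\bf l}{\bf S}_{\bf l}\cdot{\bf S}_{{\bf l}+2\hat z}.\tag{2}$$

The index $k$ runs over all vibrational modes of the three-dimensional crystal. Each $F_k$ is a real linear combination of the bond operators in Eq. (2). The index ${\bf l}$ labels the $N$ copper ions, and we set $k_B=1$.

Four modes, $\lambda=1,\dots,4$, have the wave vector ${\bf q}_0=(\pi/a,0,\pi/c)$ and the symmetry T$_2^+$ of the distortion. By symmetry they do not modulate $J_2$, and they all couple to the same operator [3]:

$$F_\lambda=\frac{\gamma_\lambda D}{\sqrt N},\qquad D=\sum_{\bf l}(-1)^{l_x+l_y+l_z}\,{\bf S}_{\bf l}\cdot{\bf S}_{{\bf l}+\hat z},\qquad \gamma_\lambda=\sqrt{\frac{2\Omega_\lambda}{\hbar}}\,g_\lambda .\tag{3}$$

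The $g_\lambda$ are the constants to be determined.

Section II evaluates the elastic energy of the distortion. Section III expresses the couplings through the dimer order parameter, which is bounded from above in Sec. IV and from below in Sec. V. Section VI gives the resulting numbers, and Sec. VII discusses how far they can be trusted. All numerical values are obtained by direct substitution of published data.

## II. Elastic energy of the distortion

A T$_2^+$ displacement is specified by four amplitudes: Cu along $z$, Ge along $y$, and O2 along $x$ and along $y$. In this order the distortion at 4 K is [3,14]

$${\bf r}=(0.57,\ 0.08,\ -0.95,\ -0.65)\times10^{-2}\ \text{Å}.\tag{4}$$

A formula unit contains one Cu, one Ge and two O2 ions. The mass-weighted scalar product per Cu ion is thus

$$({\bf a},{\bf b})=\sum_\nu w_\nu a_\nu b_\nu,\qquad w=(63.55,\ 72.6,\ 32.0,\ 32.0)\ \text{amu}.\tag{5}$$

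Table I lists the polarization patterns ${\bf p}_\lambda$ of Ref. [3]. They are orthogonal under Eq. (5) to within 0.7%. We define

$${\bf e}_\lambda=\frac{{\bf p}_\lambda}{\sqrt{({\bf p}_\lambda,{\bf p}_\lambda)}},\qquad x_\lambda=({\bf e}_\lambda,{\bf r})=\frac{\langle Q_\lambda\rangle}{\sqrt N},\qquad E_\lambda=\tfrac12\Omega_\lambda^2x_\lambda^2 .\tag{6}$$

**Table I.** The Peierls-active modes. The first five rows are from Ref. [3], and the others follow from Eqs. (4)–(6). The conversion factor is $\frac12(2\pi\,{\rm THz})^2\,{\rm amu}\,\text{Å}^2=23.74$ K.

| $\lambda$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\Omega_\lambda/2\pi$ (THz) | 3.12 | 6.53 | 11.1 | 24.6 |
| ${\bf p}_\lambda$: Cu, $z$ | 0.0095 | −0.4790 | 0.7412 | −0.0888 |
| Ge, $y$ | −0.4330 | −0.5325 | −0.3698 | −0.2605 |
| O2, $x$ | −0.6212 | 0.6581 | 0.3382 | −0.7932 |
| O2, $y$ | −0.8620 | 0.1339 | 0.2021 | 0.8723 |
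| $({\bf p}_\lambda,{\bf p}_\lambda)$ (amu) | 49.7 | 49.6 | 49.8 | 49.9 |
| $x_\lambda$ ($10^{-2}$ Å amu$^{1/2}$) | 4.91 | −6.14 | 1.45 | 0.175 |
| $E_\lambda$ (K) | 0.56 | 3.82 | 0.61 | 0.044 |

The elastic energy is

$$E=\sum_\lambda E_\lambda=5.0\ \text{K per Cu ion}.\tag{7}$$

WGB find the same 5 K, but assign it to the crystallographic cell, which holds two Cu ions. Their own normalization constant is $u^2=8.26\times10^{-26}$ kg $=49.7$ amu. Table I shows that this is the squared norm for one formula unit. The energy per spin is therefore twice what was assumed in Ref. [3].

## III. Force balance

We take the Gibbs state of a finite periodic crystal at any temperature. A small field coupled to $D$ selects one dimer pattern and is removed after the limit $N\to\infty$. The order parameter is

$$m=\langle D\rangle/N .\tag{8}$$

It is half the difference between the spin correlations on weak and strong bonds. A product of singlets on the strong bonds has $m=3/8$.

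The momentum $P_\lambda$ commutes with all spin operators and with the other normal coordinates. Hence

$$\frac i\hbar[H,P_\lambda]=-\Omega_\lambda^2Q_\lambda-\frac{\gamma_\lambda D}{\sqrt N}.\tag{9}$$

The left side has zero expectation in equilibrium, so $\Omega_\lambda^2x_\lambda=-\gamma_\lambda m$. Equivalently,

$$g_\lambda=-\,{\rm sgn}(x_\lambda)\,\frac{\sqrt{\hbar\Omega_\lambda E_\lambda}}{m}.\tag{10}$$

This is Ehrenfest's theorem. The relation that WGB obtained by a mean-field ansatz thus holds exactly.

The mean exchange along a chain is $J(1\pm\delta_J)$, with $\delta_JJ=-\sum_\lambda\gamma_\lambda x_\lambda$. In terms of

$$W=\sum_\lambda\frac{\gamma_\lambda^2}{\Omega_\lambda^2}=\sum_\lambda\frac{2g_\lambda^2}{\hbar\Omega_\lambda}\tag{11}$$

we obtain

$$E=\tfrac12Wm^2,\qquad \delta_JJ=Wm=\frac{2E}{m}.\tag{12}$$

The form of $H_s$ has not been used. Equations (10) and (12) survive the addition of interchain exchange, anisotropy or a magnetic field. They also answer in part a question left open in Ref. [3], namely which quantities are affected by zero-point motion. The ratios $g_\lambda/g_{\lambda'}$ and the product $m\,\delta_JJ$ inferred from the distortion are not affected at all.

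## IV. Maximal dimer order

We now show that

$$|m|\le\frac5{12}\tag{13}$$

in every state of a spin-1/2 ring of even length $L\ge6$. Applied to the reduced state of each chain, this gives the same bound for the crystal, however strongly spins and phonons are entangled. The singlet product is not the maximum, as we shall see. The proof uses Anderson's method of overlapping clusters [15], with unequal weights.

### A. Cluster decomposition

Group the spins into dimers on the bonds that enter $D$ with a minus sign. Let $n_j={\bf S}_{2j-1}\cdot{\bf S}_{2j}+\frac34$ be the triplet projector of dimer $j$, and let $v_j={\bf S}_{2j}\cdot{\bf S}_{2j+1}$. For one ring,

$$D=\frac{3L}8-\sum_{j=1}^{L/2}h_j,\qquad h_j=\frac{n_{j-1}+n_{j+1}}{12}+\frac56\,n_j-\frac{v_{j-1}+v_j}2 .\tag{14}$$

It suffices to prove $h_j\ge-\frac1{12}$, since then $D\le\frac{3L}8+\frac L{24}=\frac{5L}{12}$. A translation by one site reverses the sign of $D$ and gives the other half of Eq. (13).

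The operator $h_2$ describes an open chain of the spins $1,\dots,6$. Its couplings are antiferromagnetic between the sets $\{1,4,5\}$ and $\{2,3,6\}$, and ferromagnetic within them. By the Lieb–Mattis theorem [16], the ground state of such a system has total spin equal to the difference of the maximal spins of the two sets. Here that difference is zero, so only the five singlet states matter.

### B. Singlet sector

We label the singlets by the spins of the three dimers, in the order

$$|sss\rangle,\quad|tts\rangle,\quad|stt\rangle,\quad|tst\rangle,\quad|ttt\rangle .$$

The operator $\frac14-v_1$ projects spins 2 and 3 onto their singlet. In our sector it has rank two, and it conserves the spin of the third dimer. Recoupling the spins $1,\dots,4$ gives its range, and reflection gives that of $\frac14-v_2$:

$$\begin{aligned}\tfrac14-v_1&=aa^T+bb^T,& a&=\tfrac12(1,\sqrt3,0,0,0)^T,& b&=\tfrac12(0,0,1,1,\sqrt2)^T,\\ \tfrac14-v_2&=a'a'^T+b'b'^T,& a'&=\tfrac12(1,0,\sqrt3,0,0)^T,& b'&=\tfrac12(0,1,0,1,\sqrt2)^T.\end{aligned}\tag{15}$$

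The signs in $a$, $a'$ and $b$ define the phases of the basis. Those in $b'$ are then forced. The two projectors commute, which is possible only if $b\cdot b'=3/4$.

The state $|tts\rangle-|stt\rangle$ is an eigenstate of $h_2$ with eigenvalue $7/6$. Put $|+\rangle=(|tts\rangle+|stt\rangle)/\sqrt2$. In the basis $|sss\rangle,|+\rangle,|tst\rangle,|ttt\rangle$ we find

$$h_2+\frac1{12}=\begin{pmatrix}\frac1{12}&\frac{\sqrt6}8&0&0\\[3pt]\frac{\sqrt6}8&\frac54&\frac{\sqrt2}8&\frac14\\[3pt]0&\frac{\sqrt2}8&\frac14&\frac{\sqrt2}4\\[3pt]0&\frac14&\frac{\sqrt2}4&\frac43\end{pmatrix}.\tag{16}$$

On a real vector $(z_1,z_2,z_3,z_4)$ the quadratic form of this matrix is

$$\frac43\Big(z_4+\frac3{16}z_2+\frac{3\sqrt2}{16}z_3\Big)^2+\frac5{32}\Big(z_3+\frac{z_2}{\sqrt2}\Big)^2+\frac98\Big(z_2+\frac{\sqrt6}9z_1\Big)^2 .\tag{17}$$

This is nonnegative, which proves Eq. (13).

The constant $5/12=0.417$ cannot be lowered by more than 5%. On the span of $|sss\rangle$ and $|+\rangle$, the operator $n_1+n_2+n_3-v_1-v_2$ has diagonal elements $0$ and $5/2$ and off-diagonal element $\sqrt6/4$. Its lowest expectation value there is $(5-\sqrt{31})/4$. A product of such six-spin singlets has $m=\frac38+\frac{\sqrt{31}-5}{24}>0.398$.

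### C. Lower bounds on the couplings

Inserting Eq. (13) into Eqs. (10) and (12) gives our main result:

$$\boxed{\ |g_\lambda|\ge\frac{12}5\sqrt{\hbar\Omega_\lambda E_\lambda},\qquad \delta_JJ\ge\frac{24}5\,E,\qquad W\ge\frac{288}{25}\,E\ }\tag{18}$$

Only lattice data at ${\bf q}_0$ appear on the right. The bounds hold at any temperature, for any $H_s$, and for any dispersion and coupling of the remaining phonons.

## V. Upper bounds on the couplings

An upper bound on the couplings requires a lower bound on $m$, and this depends on the spin Hamiltonian. We take Eq. (2) with $J_2\ge0$ and

$$K=J-2J_2\ge0 .$$

We consider a ground state of the infinite crystal with the symmetry of the dimerized phase. Its mean displacements consist of the T$_2^+$ distortion and a uniform part. The effect of the uniform part is included in $J$ and $J_2$.

### A. Variational inequality

Write $\delta Q_k=Q_k-\langle Q_k\rangle$ and $\delta F_k=F_k-\langle F_k\rangle$. Since $F_k$ commutes with $Q_k$ and $P_k$, completing the square gives

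$$\tfrac12P_k^2+\tfrac12\Omega_k^2\,\delta Q_k^2+\delta Q_k\,\delta F_k\ \ge\ \tfrac12\hbar\Omega_k-\frac{\delta F_k^2}{2\Omega_k^2}.\tag{19}$$

This is used for each $k$ separately, so different $F_k$ need not commute. We define the fluctuation energy

$$\varepsilon=\frac1N\sum_k\frac{\langle\delta F_k^2\rangle}{2\Omega_k^2}\ge0 .\tag{20}$$

Let $c_1$ and $c_2$ be the site-averaged correlations of first and second neighbors. Let $e_0$ be the bare zero-point energy plus the elastic energy of the uniform displacement, both per Cu ion. By Eq. (12) the static T$_2^+$ terms contribute $E-m\,\delta_JJ=-E$. Thus

$$\langle H\rangle/N\ \ge\ e_0+Jc_1+J_2c_2-E-\varepsilon .\tag{21}$$

As a trial state we place singlets on the strong bonds and the phonons in a coherent state. We keep the uniform displacement and multiply each $x_\lambda$ by $3/(8m)$. The energy of this state is $e_0-\frac38J-\frac{9E}{64m^2}$ per Cu ion, and it cannot lie below $\langle H\rangle/N$.

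Three adjacent spins have total spin at least $1/2$, so $2c_1+c_2\ge-\frac34$. This is the inequality behind the exact dimer ground states of Ref. [17]. It gives $Jc_1+J_2c_2\ge Kc_1-\frac34J_2$, and therefore

$$E\left(\frac9{64m^2}-1\right)\le K\left(-c_1-\frac38\right)+\varepsilon .\tag{22}$$

There are two ways to bound $c_1$. The ground-state energy of the Heisenberg chain [18] gives $c_1\ge\frac14-\ln2$, so that

$$m\ \ge\ \frac38\left[1+\frac{(\ln2-\frac58)K+\varepsilon}{E}\right]^{-1/2}.\tag{23}$$

The second way is better near full dimerization. On three adjacent spins consider

$$A=2\,{\bf S}_2\cdot({\bf S}_1+{\bf S}_3)+1,\qquad B=\tfrac2{\sqrt3}\,{\bf S}_2\cdot({\bf S}_3-{\bf S}_1).$$

For total spin $3/2$ one has $A=2$ and $B=0$. For total spin $1/2$ the two operators anticommute and square to one, like Pauli matrices. Every state therefore obeys $\langle A\rangle\ge-\sqrt{1-\langle B\rangle^2}$. Here $\langle A\rangle=4c_1+1$ and $|\langle B\rangle|=4m/\sqrt3$. With $R=\sqrt{1-16m^2/3}$ this reads

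$$-c_1-\frac38\le\frac{2R-1}8=\frac{8\left(\frac9{64}-m^2\right)}{3(1+2R)} .$$

Equation (22) becomes

$$\left(\frac9{64}-m^2\right)\left(\frac E{m^2}-\frac{8K}{3(1+2R)}\right)\le\varepsilon .\tag{24}$$

Equations (23) and (24) hold for quantum phonons of any frequency and dispersion.

### B. Mean-field limit

Mean-field theory replaces each $F_k$ by its expectation value, which sets $\varepsilon=0$. This is exact when only the ${\bf q}_0$ modes are coupled, because $D/N$ does not fluctuate in a pure phase.

The second factor in Eq. (24) decreases strictly with $m$. At $m=3/8$ it equals $\frac{64}9E-\frac43K$. For $K\ge\frac{16}3E$ both factors are therefore negative when $m>3/8$, which $\varepsilon=0$ forbids. For $m<3/8$ the second factor must not be positive. Hence

$$m\le\frac38,\qquad \frac{1+2R}{m^2}\le\frac{8K}{3E}\qquad\left(\varepsilon=0,\ \ K\ge\tfrac{16}3E\right).\tag{25}$$

This window closes to the single point $m=3/8$ at $K=\frac{16}3E$.

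Susceptibility fits [19] give $J\approx160$ K and $J_2/J\approx0.35$. Then $K=48$ K and $8K/3E=25.6$, while $(1+2R)/m^2=25.8$ at $m=0.306$. We conclude that

$$0.306\le m\le0.375\qquad(\varepsilon=0).\tag{26}$$

For the alternative parameters $J=150$ K and $J_2/J=0.24$ [6], Eq. (23) puts the lower end at 0.26.

The data at ${\bf q}_0$ do not determine $\varepsilon$ in the real crystal, and it need not be small. For example, with $\varepsilon=E$ and $K=48$ K, Eq. (23) gives only $m\ge0.23$. The window (26) is therefore conditional, whereas Eq. (18) is not.

## VI. Coupling constants

### A. Values

The couplings $g_\nu$ to the four ionic displacements are related to the normal-mode couplings by $\gamma_\lambda=2\sum_\nu g_\nu e_{\lambda\nu}$ [3]. Completeness of the ${\bf e}_\lambda$ and force balance give

$$-2m\,g_\nu=w_\nu\sum_\lambda\Omega_\lambda^2x_\lambda e_{\lambda\nu}\approx(1064,\ 124,\ -487,\ 112)\ \text{K/Å}.\tag{27}$$

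The geometric transformation of Ref. [3] converts these to the coupling to the Cu–O2–Cu angle $\eta$. It yields $m\,g_\eta=9.1$ K/deg. Table II collects the results.

**Table II.** Coupling constants. The third column gives the values of smallest magnitude allowed by Eq. (18). The fourth assumes $\varepsilon=0$, $J=160$ K and $J_2/J=0.35$. The last spans the parameter sets of Ref. [5].

| | $m\,g$ | Exact bound | Window (26) | WGB [3] | Ref. [5] |
|---|---|---|---|---|---|
| $g_1$ (K) | −9.1 | −22 | −24 to −30 | −15 | −1.5 to −2.2 |
| $g_2$ (K) | 34.6 | 83 | 92 to 113 | 58 | 26 to 36 |
| $g_3$ (K) | −18.1 | −43 | −48 to −59 | −30 | −8 |
| $g_4$ (K) | −7.2 | −17 | −19 to −24 | −12 | −21 to −34 |
| $g^z_{\rm Cu}$ (K/Å) | −532 | −1280 | −1420 to −1740 | −890 | −271 to −319 |
| $g^y_{\rm Ge}$ (K/Å) | −62 | −150 | −165 to −200 | −110 | 32 to 49 |
| $g^x_{\rm O2}$ (K/Å) | 243 | 580 | 650 to 790 | 400 | 393 to 610 |
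| $g^y_{\rm O2}$ (K/Å) | −56 | −130 | −150 to −180 | −91 | −280 to −452 |

We draw three conclusions.

- **The WGB constants cannot produce the distortion from which they were derived.** They correspond to $m=0.59$. Ref. [3] compares this value with 0.75, the singlet-product value for two Cu ions. By Sec. II it refers to one Cu ion, and it violates Eq. (13). The constants must be raised by at least 40%.
- **This can be checked without any convention for normal coordinates.** By Eq. (27) the lattice pulls each Cu ion back with a force of about 1060 K/Å. The spins exert $g^z_{\rm Cu}$ times the difference of two bond correlations. Each correlation lies between $-3/4$ and $1/4$, so a coupling of 890 K/Å is too small.
- **The constants of Ref. [5] fall further short.** They give $\delta_JJ=2|\sum_\nu g_\nu r_\nu|\approx7$ to 9 K, where Eq. (18) requires 24 K.

### B. Dimerization

With Eq. (7) the exact bound is

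$$\delta_JJ\ge24\ \text{K}.\tag{28}$$

This means $\delta_J\ge0.16$ for $J=150$ K and $\delta_J\ge0.15$ for $J=160$ K.

The idea of bounding $\delta_J$ by the elastic energy is due to WGB. They required the magnetic energy gain of a statically dimerized chain to exceed the elastic cost. For $J=150$ K they found $\delta_J>0.044$, or $\delta_J\ge0.078$ with numerical input for one particular frustration. These are the largest earlier lower bounds known to us. Correcting only the count of Cu ions would raise the first to 0.089. The further gain in Eq. (28) comes from balancing forces instead of energies, which also removes the assumption of a static lattice.

**Table III.** Exchange alternation in CuGeO₃.

| Method [Reference] | $\delta_J$ |
|---|---|
| Exact bound, $J=160$ K [here] | ≥ 0.15 |
| Mean-field window, $J=160$ K [here] | 0.17 to 0.20 |
| RPA and mean field [3] | 0.11 |
| Static energy balance [3] | > 0.044; ≥ 0.078 |
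| Superexchange models [14,20], as compiled in [3] | 0.07 to 0.2 |
| Gap with dynamical phonons [9], as quoted in [3] | about 0.05 |
| Triplet dispersion, coupled chains [7] | 0.08 |
| Gap, static single chain [6] | 0.01 to 0.03 |

Of the earlier estimates in Table III, only the upper part of the superexchange range is compatible with Eq. (28). The angular derivative confirms this. We find $g_\eta\ge22$ K/deg, or about 14% of $J$ per degree. The cluster calculation of Ref. [14] gives 22% per degree, and WGB give 10%.

Within the model (1), the alternation obtained from spin-only fits must be an effective parameter. That phonon dynamics reduces it was argued in Refs. [9,10]. Equation (28) shows that the true alternation is at least about twice the coupled-chain value and five times the single-chain values.

### C. Pressure

WGB combined their constants with the structure under pressure and obtained $\partial J/\partial p=-9$ K/GPa, or $\partial\ln J/\partial p=-6\%$ per GPa. The experimental values they compiled lie between $-7\%$ and $-10\%$ per GPa.

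This estimate scales as $1/m$. For $J=160$ K it becomes $-8\%$ per GPa at $m=5/12$, and $-9\%$ to $-11\%$ across the window (26). The pressure data are thus compatible with the larger couplings and favor $m\gtrsim0.33$. This is only a consistency check, since it neglects the wave-vector dependence of the couplings and the nonlinear compression discussed in Ref. [5].

## VII. Discussion

### A. The RPA transition temperature

The RPA gives $T_{\rm SP}=\chi_0W$ [3,4]. Equation (18) requires $W\ge57$ K, so $T_{\rm SP}=14.1$ K would need $\chi_0<0.25$.

The values quoted in Ref. [3] for unfrustrated chains, 0.26 and 0.28, miss this limit only slightly. Those for the frustrated chains used to describe CuGeO₃ are 0.56 and 1. With them the RPA overestimates $T_{\rm SP}$ by factors of at least 2.3 and 4. It should therefore not be used to fix the scale of the couplings. Dobry, Cabra, and Rossini [11] found a correction in the same direction from a nonadiabatic treatment. This failure also warns that the true couplings may exceed the mean-field window.

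### B. Accuracy of the input

The bound on $\delta_JJ$ is proportional to $E$, which is quadratic in the frequencies and displacements. To admit the WGB value of 17 K, $E$ would have to be 30% smaller than in Eq. (7).

The patterns come from a shell model, but little of that model is needed. Using only the pattern of the lowest mode and the two lowest frequencies,

$$E\ge\tfrac12\Omega_1^2x_1^2+\tfrac12\Omega_2^2\left[({\bf r},{\bf r})-x_1^2\right]=4.5\ \text{K},\tag{29}$$

and $\delta_JJ$ still exceeds 21 K. With no pattern at all, $E\ge\frac12\Omega_1^2({\bf r},{\bf r})\approx1.5$ K and $\delta_JJ\ge7$ K.

The $\Omega_\lambda$ in Eq. (1) are bare frequencies, while the measured lines are dressed by the spins. Standard sum rules control the difference; see Ref. [21] for their use with Einstein phonons. Let $X=\sum_\lambda x_\lambda Q_\lambda$. For eigenstates $|n\rangle$ with Boltzmann weights $\rho_n$ and transition frequencies $\omega_{n'n}$, define the nonnegative spectral density

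$$I(\omega)=\frac1\hbar\sum_{n,n'}(\rho_n-\rho_{n'})\,\omega_{n'n}\,|\langle n'|X|n\rangle|^2\,\delta(\omega-|\omega_{n'n}|).$$

Its zeroth and second moments are the double commutators $\langle[X,[H,X]]\rangle/\hbar^2$ and $\langle[\dot X,[H,\dot X]]\rangle/\hbar^2$. The coupling is linear in the $Q_k$ and drops out of both:

$$\int I\,d\omega=({\bf r},{\bf r}),\qquad \frac12\int\omega^2I\,d\omega=E .\tag{30}$$

Thus $E$ is exactly a moment of the interacting phonon spectrum at any temperature. Suppose the four room-temperature lines each retain at least a fraction $Z$ of their nominal oscillator strength. Then $E\ge Z\times5.0$ K, wherever the remaining weight lies.

### C. Limits of the model

Like Ref. [3], we assume a harmonic lattice that modulates the intrachain exchange linearly. If the true couplings violate Eq. (18), one of these assumptions must fail substantially.

For the WGB constants, additional forces would have to balance about 30% of the harmonic restoring force along the distortion. For those of Ref. [5] the fraction is 60% to 70%. Anharmonicity of the lowest mode, as suspected in Ref. [5], is one candidate. A modulation of interchain bonds is another.

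## VIII. Summary

In the linear harmonic spin-phonon model, the distortion determines the Peierls-active couplings exactly up to the factor $1/m$. The operator bound $|m|\le5/12$ turns this into the lower bounds (18), which apply to any spin-1/2 spin-Peierls system of this type.

For CuGeO₃ they give $\delta_JJ\ge24$ K and $g_2\ge83$ K, and they exclude the coupling constants of Refs. [3] and [5]. The couplings are bounded from above by Eqs. (23) and (24). In the mean-field limit, with $J=160$ K and $J_2/J=0.35$, these give $g_2=92$ to 113 K and $\delta_J=0.17$ to 0.20. An upper bound for the real crystal still requires the fluctuation energy $\varepsilon$, which depends on the phonons away from ${\bf q}_0$.
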